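# The shape of the leading twist light cone wave functions of $J/\Psi$ meson

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading twist light cone wave functions of $J/\Psi$ and $\eta_c$ mesons are derived as functions of the momentum fraction, without a model for their shape. In the nonrelativistic region their Fourier transform factorizes into a hard coefficient, a Wilson loop with a light-like side, and the radial Schrödinger wave function. The Wilson loop is calculated at one loop, and the logarithms of the quark velocity are resummed at next-to-next-to-leading logarithmic (NNLL) accuracy. Matching to the relativistic tail gives a next-to-leading order expression for all momentum fractions, which has a closed form for a weakly coupled ground state. The factorization reproduces the singular terms of the known one-loop NRQCD results and determines the leading singularity at two loops. It also relates different polarizations and radial excitations to all orders in $\alpha_s$.

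## I. Introduction

In the light cone formalism [1], the amplitude of a hard exclusive process is a convolution of a perturbative kernel with a light cone wave function (LCWF) $\phi(\xi,\mu)$. Here $\xi=x_1-x_2$ is the difference of the momentum fractions of the quark and the antiquark.

Braguta [2] estimated three moments of the leading twist LCWFs of $J/\Psi$ meson. He described them by the model $(1-\xi^2)\exp[-\beta/(1-\xi^2)]$, taken to be the same for both polarizations and for $\eta_c$. Later determinations use sum rules with more condensates, Dyson–Schwinger equations or light-front quark models [3]. There is also a lattice calculation for $\eta_c$, fitted with a one-parameter shape [4].

The systematic analytic approach is nonrelativistic QCD (NRQCD) [5]. In it the LCWFs are known at one loop [6–9] and at tree-level order $v^2$ [10], where $v$ is the quark velocity. Their evolution is known with next-to-leading logarithms [11].

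However, these results are distributions. They contain $\delta(\xi)$, $\delta''(\xi)$ and the nonintegrable terms $1/\xi^2$ and $\ln|\xi|/|\xi|$. They do not give the LCWF at $|\xi|\lesssim v$, where most of its normalization lies. After a Fourier transformation this becomes a failure of the expansion at large light-like distances, where NRQCD is indeed found to depart from the lattice result [4]. In this region one has had to use the lowest order relation to the equal time wave function [12], or the Brodsky–Huang–Lepage prescription with its transverse momentum cutoff [13].

The aim of this paper is to calculate the LCWFs in this region and to join the result to the relativistic tail. The main results are the factorization formula (9), its resummed form (19), the formulas (21) and (26) valid for all $\xi$, and the two-loop result (28).

Several ingredients come from earlier work. A similar separation of the scale $m$ is used for heavy quark fragmentation [14] and for the LCWFs of heavy-light mesons [15]. The projection on static states is the method of potential NRQCD [16]. A related Wilson loop describes the $B$ meson shape function [17, 18]. To my knowledge, the factorization for quarkonium and its consequences have not been given before.

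Section II contains the definitions. Section III extracts the long distance limit of the NRQCD result. The factorization is derived in Section IV, and the Wilson loop is calculated in Section V. Section VI deals with resummation. The LCWFs and their properties are obtained in Section VII, and the last section is a summary.

## II. Definitions

Let $H=L,T,P$ denote longitudinal $J/\Psi$, transverse $J/\Psi$ and $\eta_c$. In the meson rest frame take $u=(1,0,0,0)$, $n=(1,0,0,1)$ and $z=rn/2$. The quark and the antiquark are then annihilated at spatial distance $r$, at times $-r/2$ and $r/2$. Up to constant phases,

$$
\langle0|\bar Q(z)\,{\cal D}_H\,[z,-z]\,Q(-z)|H(p)\rangle_\mu=(pn)\,F_H(\nu,\mu),\qquad
F_H=f_H(\mu)\int_{-1}^1d\xi\,e^{i\nu\xi}\phi_H(\xi,\mu).\tag{1}
$$

Here $[z,-z]$ is the straight Wilson line, $\hat n=\gamma_\alpha n^\alpha$, and

$$
{\cal D}_L=\hat n,\qquad {\cal D}_T=\epsilon^{*\alpha}\sigma_{\alpha\beta}n^\beta,\qquad {\cal D}_P=\hat n\gamma_5 .
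$$

The LCWFs are even in $\xi$ and normalized to unity, so it is enough to take $\nu>0$. The Ioffe time is $\nu=(pz)=Mr/2=mr\,[1+O(v^2)]$, where $M$ is the meson mass and $m$ is the quark pole mass. The region $|\xi|\sim v$, called the peak below, corresponds to $\nu\sim1/v$.

The $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$ is used, together with the notation

$$
a=\frac{C_F\alpha_s}{4\pi},\quad L_m=\ln\frac{\mu^2}{m^2},\quad \ell=\ln(\nu e^{\gamma_E}),\quad L_r=\ln(\mu re^{\gamma_E})=\ell+\frac{L_m}{2},\quad f_0=\sqrt{\frac{N_c}{\pi M}}\,R(0).\tag{2}
$$

The radial wave function $R(r)$ is normalized by $\int r^2R^2dr=1$. With $n_l$ light flavours, the static potential is

$$
V(r)=-\frac{C_F\alpha_s(\mu)}{r}\Big[1+\frac{\alpha_s}{4\pi}(a_1+2\beta_0L_r)\Big],\qquad a_1=\frac{31}{3}-\frac{10}{9}n_l,\quad \beta_0=11-\frac23n_l .\tag{3}
$$

Error estimates below are understood up to powers of logarithms.

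## III. The LCWFs in the framework of NRQCD

In the present notation, the one-loop results of [7, 8] are

$$
F_H=f_0\,[1+a\,h_H(\nu)],\qquad h_H=k_H+\int_{-1}^1d\xi\,(\cos\nu\xi-1)\,t_H(\xi),\tag{4}
$$

$$
t_H=\frac{2(1-\xi^2)}{\xi^2}+(1-|\xi|)\Big[\frac{2(L-1)}{|\xi|}+\delta_H(L-c_H)\Big],\qquad L=L_m-\ln\xi^2 .\tag{5}
$$

The constants are $\delta_T=0$, $\delta_L=\delta_P=1$, $c_L=3$ and $c_P=1$. The decay constants are $f_H=f_0(1+ak_H)$, with $k_L=-8$, $k_P=-6$ and $k_T=-8-L_m$.

Consider the limit $\nu\gg1$. Up to terms $O(1/\nu)$,

$$
\int_0^1d\xi\,(\cos\nu\xi-1)\Big\{\frac1{\xi^2},\ \frac1\xi,\ \frac{\ln\xi}{\xi}\Big\}=\Big\{1-\frac{\pi\nu}2,\ -\ell,\ \frac{\ell^2}2-\frac{\pi^2}{24}\Big\}.
$$

In the integrable terms of (5) the cosine can be dropped. Since $t_T=2/\xi^2+2(L-1)/|\xi|-2L$, its contribution to $h_H$ is

$$
-2\pi\nu+4L_m(1-\ell)-4\ell^2+4\ell+12+\frac{\pi^2}{3}.
$$

The remaining terms give $k_H-\delta_H(L_m+3-c_H)$, which equals $-8-L_m$ in all three cases. Hence

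$$
h_H=-2\pi\nu+p(\nu)+O(1/\nu),\qquad p(\nu)=L_m(3-4\ell)-4\ell^2+4\ell+4+\frac{\pi^2}3 .\tag{6}
$$

The limit does not depend on $H$. For $\nu\sim1/v$ and $v\sim\alpha_s$ the correction $2\pi a\nu$ is of order one, so (4) cannot be used in the peak.

## IV. The LCWFs in the framework of potential NRQCD

Let $r\gg1/m$. The scales will be separated by the standard arguments of effective field theory and expansion by regions [16, 19]. The assumptions are those of potential NRQCD: $m\gg\Lambda_{\rm QCD}$, $v\ll1$, and the meson lies well below the open flavour threshold.

**The scale $m$.** A line with hard momentum propagates over a distance $1/m\ll r$. At leading power, a hard subgraph is therefore attached to only one end of the operator (1).

Write $[z,-z]=W(z)W^\dagger(-z)$, where $W$ is a semi-infinite Wilson line along $n$. Each end is then matched separately to the nonrelativistic field $h$, which obeys $\hat uh=h$:

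$$
\hat n\,W^\dagger Q=C_m\,\hat n\,W^\dagger h+O(1/m).
$$

The only Dirac structures that can act on $h$ are $1$ and $\hat n$. The second drops out, because every ${\cal D}_H$ contains $\hat n$ and $\hat n^2=0$. So $C_m$ is a number independent of $H$. By charge conjugation it is the same at the antiquark end.

This is the coefficient that matches a collinear massive quark to a static one. At one loop it is [14, 15, 20]

$$
C\equiv C_m^2=1+a\Big(L_m^2+L_m+4+\frac{\pi^2}6\Big).\tag{7}
$$

Starting from two loops, closed heavy quark loops give $C$ a logarithmic dependence on $\nu$. It is also independent of $H$ and is included in Section VI.

**The scale $1/r$.** After the first step, (1) is the matrix element of an NRQCD operator ${\cal O}$ that acts during the time $r$. This time is shorter than the orbital period by a factor $v$. The evolution inside the operator is therefore governed by the static Hamiltonian, which conserves the positions and spins of the heavy quarks.

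Let $|{\bf y}_1,{\bf y}_2\rangle$ be the normalized static ground state, with the spins coupled as in the meson. At leading order in $1/m$ the meson at rest is [16]

$$
|H\rangle=\sqrt{2M}\int d^3y_1d^3y_2\,\frac{R(|{\bf y}_1-{\bf y}_2|)}{\sqrt{4\pi}}\,|{\bf y}_1,{\bf y}_2\rangle .
$$

Static quarks can be annihilated only at the points where they sit. Thus

$$
\langle0|{\cal O}|{\bf y}_1,{\bf y}_2\rangle=\sqrt{2N_c}\;\delta^3({\bf y}_1+{\bf z})\,\delta^3({\bf y}_2-{\bf z})\,S(r,\mu),\tag{8}
$$

where $S=1$ at tree level. The spin contraction gives the same factor $\sqrt2$ for $L$, $T$ and $P$. The function $S$ is defined in the static theory, so it depends neither on $m$, nor on the spin, nor on the radial excitation. Combining the two steps, one obtains

$$
\boxed{\,F_H(\nu,\mu)=\sqrt{\frac{N_c}{\pi M}}\;C(m,\mu)\,S(r,\mu)\,R(r)\,},\qquad r=\frac{\nu}{m}\gg\frac1m .\tag{9}
$$

**Corrections to (9).** The kinetic energy multiplied by the time $r$ is of order $v$, so a correction of this order has to be examined.

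For a free pair with relative momentum ${\bf k}$, the matrix element (1) is exactly $\exp(i\nu k_3/\sqrt{m^2+{\bf k}^2})$ times a spinor factor. The phase differs from $k_3r$ only at relative order $v^2$. The spinor factor is $1+O({\bf k}^2/m^2)$, plus spin-flip terms linear in ${\bf k}_\perp$. The latter give $\nabla_\perp R$ on the axis ${\bf r}\parallel{\bf z}$, which vanishes for an $S$ wave.

Every other $1/m$ correction involves a soft gluon. It is of order $\alpha_s/(mr)$ or $\alpha_s\nabla/m$. Ultrasoft gluons couple through the dipole moment and first contribute with a factor $v^2$.

So the relative error of (9) in the peak is $O(v^2,\ \alpha_s(1/r)\,v)$. In the weak coupling regime, where $v\sim\alpha_s$, it is $O(\alpha_s^2)$. If the scale $1/r$ is nonperturbative, (9) holds with an error $O(v)$, and $S$ is a universal nonperturbative function.

**The function $S$ as a Wilson loop.** Let $W_\Pi(T)$ be the closed Wilson loop with the following sides:

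- two time-like legs that start at $t=-T$ and end at the points $-z$ and $z$;
- the light-like segment $[z,-z]$;
- a straight spatial segment at $t=-T$.

Let $W_\Box(2T)$ be the rectangular loop of size $r\times2T$. Both loops are normalized to one at tree level.

Denote by $Z$ the overlap of the straight string with the static ground state of energy $E_0$. For $T\to\infty(1-i0)$, the spectral decomposition gives $W_\Pi\to SZe^{-iE_0T}$ and $W_\Box\to Z^2e^{-2iE_0T}$. Therefore

$$
S(r,\mu)=\lim_{T\to\infty}\frac{W_\Pi(T)}{\sqrt{W_\Box(2T)}} .\tag{10}
$$

The potential, the linear self-energy divergences and the divergences of the lower corners cancel in this ratio.

## V. The Wilson loop at one loop

In Feynman gauge and $d=4-2\epsilon$ dimensions, a Wilson loop is

$$
W=1+\frac{\cal K}2\oint\!\!\oint\frac{dx\cdot dy}{[-(x-y)^2+i0]^{1-\epsilon}},\qquad {\cal K}=4a\,\Gamma(1-\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}4\Big)^\epsilon .
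$$

Take $0<\epsilon<1/2$ and define $I=\Gamma(\epsilon)\Gamma(1-2\epsilon)/\Gamma(1-\epsilon)$. The reflection and duplication formulas give

$$
\int_0^\infty\!dx\,[x(1+x)]^{\epsilon-1}=I,\qquad
\int_0^1\!dx\,[x(1-x)]^{\epsilon-1}=2I\cos\pi\epsilon,\qquad
\int_0^1\!dx\,(1-x^2)^{\epsilon-1}=2^{2\epsilon-1}I\cos\pi\epsilon .
$$

Several contributions drop out. The self-energy of the light-like side vanishes because $n^2=0$. The self-energy of the spatial side cancels in (10). The spatial side is orthogonal to the legs, and its interaction with the opposite side disappears as $T\to\infty$. Three contributions remain.

The exchange between the light-like side and the leg that ends at $-z$ is

$$
S_1={\cal K}\int_0^r\!ds\int_0^\infty\!dt\,[-t(t+2s)+i0]^{\epsilon-1}=-{\cal K}\,\frac{(2r)^{2\epsilon}}{4\epsilon}\,I\,e^{i\pi\epsilon}.\tag{11}
$$

For the other leg, the integral is split at $t=2s$:

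$$
S_2=-{\cal K}\int_0^r\!ds\int_0^\infty\!dt\,[t(2s-t)+i0]^{\epsilon-1}
=-{\cal K}\,\frac{(2r)^{2\epsilon}}{4\epsilon}\,I\,(2\cos\pi\epsilon-e^{i\pi\epsilon})=S_1^* .\tag{12}
$$

The exchange between the two legs depends only on the time difference $\tau$. At fixed $\tau$, the remaining integration gives the weight

$$
T-\frac r2-\max(\tau-r,0)-\max(-\tau,0)
$$

in $W_\Pi$, and the weight $T-|\tau|/2$ in $\sqrt{W_\Box}$. The even part of the difference is $-\max(r,|\tau|)/2$. Since the legs have opposite orientations,

$$
S_3={\cal K}\int_0^\infty d\tau\,\max(r,\tau)\,(r^2-\tau^2+i0)^{\epsilon-1}=\frac{\cal K}2\,(2r)^{2\epsilon}I\cos\pi\epsilon .\tag{13}
$$

In the region $\tau>r$ the integrand is a total derivative and leaves only a term proportional to $T^{2\epsilon}$. Such terms do not depend on $r$. They cancel against the self-energies of the legs, which carry opposite charges, and the remainder vanishes like $T^{2\epsilon-1}$.

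The sum of (11)–(13) is

$$
S^{\rm bare}=1-2a\,(\mu^2r^2e^{\gamma_E})^\epsilon\;\frac{1-\epsilon}{\epsilon}\;\Gamma(\epsilon)\,\Gamma(1-2\epsilon)\cos\pi\epsilon .\tag{14}
$$

Using $e^{-\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(1-2\epsilon)\cos\pi\epsilon=1-\pi^2\epsilon^2/12+O(\epsilon^3)$ and subtracting the poles, one finds

$$
S(r,\mu)=1+a\Big(-4L_r^2+4L_r+\frac{\pi^2}6\Big).\tag{15}
$$

Formula (9) can now be tested. With $L_r=\ell+L_m/2$, equations (7) and (15) give

$$
CS=1+a\,p(\nu).
$$

At small $r$ the Schrödinger equation gives

$$
\frac{R(r)}{R(0)}=1-\frac{C_F\alpha_s}{2}\,mr+\dots=1-2\pi a\nu+\dots
$$

The product is exactly (6). Formulas (4) and (5) were not used to obtain (7) or (15). The agreement therefore checks the power term, the logarithms and the constant independently, in all three channels.

## VI. Resummation of the logarithms

The coefficient $C$ has no large logarithms at $\mu\sim m$, and $S$ has none at $\mu\sim1/r$. Define $A$ and $B$ by the limit $x\to1$ of the nonsinglet splitting function for evolution in $\ln\mu^2$:

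$$
P(x)\to\frac{A}{(1-x)_+}+B\,\delta(1-x),\qquad A=4a+\dots,\quad B=3a+\dots
$$

Both are given through three loops in [21].

The ultraviolet divergences of a Wilson loop with a light-like side are additive over its cusps [17]. Each cusp between a leg and the light-like side contributes $-A\ln(\pm i\mu re^{\gamma_E})-\gamma_W$ to the anomalous dimension. In the shape function the two signs are equal. Here they are opposite, as (11) and (12) show. Thus

$$
\frac{d\ln S}{d\ln\mu}=-2AL_r-2\gamma_W ,\tag{16}
$$

with $n_l$ flavours. The constant $\gamma_W$ is that of the shape function [18]:

$$
\gamma_W=-2a+C_F\Big(\frac{\alpha_s}{4\pi}\Big)^2\Big[C_A\Big(\frac{110}{27}+\frac{\pi^2}{18}-18\zeta_3\Big)+T_Fn_l\Big(\frac8{27}+\frac{2\pi^2}9\Big)\Big].
$$

The same reasoning applies to the QCD operator at $\nu\gg1$. Each of its fields carries momentum $p/2$, and the length of the segment is $2z$. Each end is renormalized as in the parton distribution at $x\to1$, and contributes $-A\ln(\pm i\nu e^{\gamma_E})+B$. Hence, with $n_l+1$ flavours,

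$$
\frac{d\ln F_H}{d\ln\mu}=-2A\ell+2B .\tag{17}
$$

Apart from heavy quark loops, the difference of (17) and (16) is $2A\ln(\mu/m)+2(B+\gamma_W)$. This is the known anomalous dimension of $C$ [14, 20].

A closed heavy quark loop allows modes of virtuality $m^2$ with $1/r\ll(nk)\ll m$. They produce a single rapidity logarithm in $\ln C$ [20]. These modes see the quark as an eikonal line, whatever its mass. The coefficient is therefore that of $1/(1-x)_+$ in the two-loop heavy flavour matching of the nonsinglet quark distribution [22]. At $\mu=m$,

$$
C=\Big[1+a\Big(4+\frac{\pi^2}6\Big)\Big](\nu e^{\gamma_E})^{-d_Q},\qquad d_Q=\frac{224}{27}\,C_FT_F\Big(\frac{\alpha_s}{4\pi}\Big)^2 .\tag{18}
$$

Now integrate (16) from a fixed scale $\mu_s\sim mv$ to $m$, and (17) from $m$ to $\mu$. The result is

$$
F_H(\nu,\mu)=\sqrt{\frac{N_c}{\pi M}}\Big[1+a(m)\Big(4+\frac{\pi^2}6\Big)\Big]\,e^{U}\,(\nu e^{\gamma_E})^{-\eta}\,S(r,\mu_s)\,R(r),\tag{19}
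$$

where

$$
\eta=d_Q+2\int_{\mu_s}^\mu\frac{d\mu'}{\mu'}A,\qquad
U=-2\int_{\mu_s}^m\frac{d\mu'}{\mu'}\Big(A\ln\frac{\mu'}m+\gamma_W\Big)+2\int_m^\mu\frac{d\mu'}{\mu'}B .
$$

With three-loop $A$ and two-loop $B$ and $\gamma_W$, this has NNLL accuracy at leading power.

To return to $\xi$, replace $\ell$ by $-\partial/\partial\eta$ in $S(r,\mu_s)$, and let it act on

$$
\Phi(\xi,\eta)=\frac1\pi\int_0^\infty d\nu\,\cos(\nu\xi)\,(\nu e^{\gamma_E})^{-\eta}R(\nu/m).\tag{20}
$$

This requires $\eta<1$. The region $\nu\lesssim1$, where (19) is not valid, contributes to the peak at relative order $v^{1-\eta}$.

## VII. The LCWFs of $J/\Psi$ meson and their properties

### A formula for all momentum fractions

In the weak coupling regime, (4) and (9) can be joined:

$$
\boxed{\,F_H(\nu,\mu)=f_0\,\frac{R(\nu/m)}{R(0)}\,\Big\{1+a\,[\,h_H(\nu)+2\pi\nu\,]\Big\}+O(\alpha_s^2)\,}.\tag{21}
$$

For $\nu\sim1$ one has $R/R(0)=1-2\pi a\nu+O(\alpha_s^2)$, and (21) reduces to (4). For $\nu\sim1/v$, equation (6) turns the bracket into $CS+O(\alpha_s/\nu)$, and (21) reduces to (9). So the error estimate is uniform in $\nu$.

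Any wave function whose Coulomb part corresponds to the same $\alpha_s$ can be inserted in (21). The bracket takes the place of the transverse cutoff of [13].

For the normalized function, the bracket is $1+a\,e_H(\nu)$. At $\mu=m$, the expansion of the cosine in (4) gives

$$
e_H=2\pi\nu+\sum_{j=2,4,\dots}\frac{(-1)^{j/2}\nu^j}{j!}\,t_j^H,
$$

$$
t_j^H=\frac8{j^2-1}-\frac4{j(j+1)}+\frac{8(2j+1)}{j^2(j+1)^2}+\delta_H\Big[\frac{4(2j+3)}{(j+1)^2(j+2)^2}-\frac{2c_H}{(j+1)(j+2)}\Big].
$$

Table I gives some values. For charm, the lowest order relation $F_H/f_H=R(r)/R(0)$ is corrected by about 20–25%.

| $\nu$ | $e_L$ | $e_T$ | $1+ae_L$ | $1+ae_T$ |
|---|---|---|---|---|
| 1 | 4.90 | 4.75 | 1.18 | 1.18 |
| 2 | 7.19 | 6.67 | 1.27 | 1.25 |
| 3 | 7.35 | 6.40 | 1.27 | 1.24 |
| 4 | 6.02 | 4.77 | 1.22 | 1.18 |

*Table I. The factor multiplying $R(r)/R(0)$ at $\mu=m$. The last two columns use $\alpha_s=0.35$.*

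### The weakly coupled ground state

Define $w$, $b$ and $y$ by

$$
w=\frac{C_F\alpha_s(2mw)}2\Big(1+a_1\frac{\alpha_s}{4\pi}\Big),\qquad b=\frac{\beta_0\alpha_s}{2\pi},\qquad y=2mwr .
$$

The potential (3) becomes $V=-(2w/r)[1+b\ln(ye^{\gamma_E})]$. Put $R=R(0)e^{-y/2}[1+b\,g(y)]$ with $g(0)=0$. To first order in $b$, the Schrödinger equation is

$$
(y^2e^{-y}g')'=e^{-y}\Big[\frac{y^2}2-y\ln(ye^{\gamma_E})\Big].
$$

The first term on the right is the energy shift, which is fixed by regularity at $y=0$ and $y=\infty$. One integration gives

$$
g'=\frac{(1+y)\ln(ye^{\gamma_E})+e^yE_1(y)}{y^2}-\frac1y-\frac12 ,
$$

where $E_1$ is the exponential integral. The first two terms are the Laplace transform of $\rho(t)=(1+t)\ln(1+1/t)-1$. Therefore

$$
g(y)=-\frac y2+\int_0^\infty\frac{dt}t\,\rho(t)\,(1-e^{-ty}).\tag{22}
$$

Normalizing this solution gives $R(0)^2=4(mw)^3[1+b(2-\pi^2/3)]$, in agreement with [23].

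With $\zeta=w-i\xi$, the integral (20) is

$$
\Phi=\frac{R(0)\,\Gamma(1-\eta)}{\pi e^{\gamma_E\eta}}\,{\rm Re}\Big\{\zeta^{\eta-1}-bw(1-\eta)\zeta^{\eta-2}+b\int_0^\infty\frac{dt}t\,\rho(t)\big[\zeta^{\eta-1}-(\zeta+2wt)^{\eta-1}\big]\Big\}.\tag{23}
$$

Equations (19) and (23) give the resummed peak.

At fixed order, for $\mu\sim m$, the last integral can be done. The representation $\rho(t)=\int_0^1dx\,(1-x)/(t+x)$ gives

$$
J(s)\equiv\int_0^\infty\frac{\rho(t)\,dt}{t+s}=1+\ln s+(1-s)\Big[\frac{\pi^2}6-{\rm Li}_2\Big(1-\frac1s\Big)\Big].
$$

The expansion of (23) in $\eta$ shows that the logarithms in $p(\nu)$ transform as $\ell\to-\ln\zeta$ and $\ell^2\to\ln^2\zeta+\pi^2/6$. In the peak one thus has $f_H\phi_H=f_0(P_0+aP_1)$, where

$$
P_0=\frac1\pi\,{\rm Re}\,\frac1\zeta\Big[1+b\,J\Big(\frac\zeta{2w}\Big)-\frac{bw}\zeta\Big],\tag{24}
$$

$$
P_1=\frac1\pi\,{\rm Re}\,\frac1\zeta\Big[L_m(3+4\ln\zeta)-4\ln^2\zeta-4\ln\zeta+4-\frac{\pi^2}3\Big].\tag{25}
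$$

Both functions are smooth at $\xi=0$. For $|\xi|\gg w$ they tend to $2a/\xi^2$ and $2(L-1)/|\xi|$, which are the singular terms of (5).

Define $\kappa=[(\xi^2+w^2)/(1+w^2)]^{1/2}$. The LCWFs on the whole interval $|\xi|\le1$ are then

$$
\boxed{\,\phi_H(\xi,\mu)=\frac{f_0}{f_H}\Big\{(1-\xi^2)P_0+a(1-\kappa)\big[P_1+\delta_H(L_m-2\ln\kappa-c_H)\big]\Big\}\,}.\tag{26}
$$

For $|\xi|\sim w$ the braces equal $P_0+aP_1$ with relative error $O(\alpha_s^2)$. For $|\xi|\sim1$ they equal $a\,t_H$ with absolute error $O(\alpha_s^2)$. The choice of the interpolating function $\kappa$ matters only within these errors. Formula (26) has no parameters other than $m$ and $\alpha_s$.

Its normalization is a further check. To order $\alpha_s$,

$$
\int(1-\xi^2)P_0\,d\xi=1-8a,\qquad \int P_1\,d\xi=3L_m+4,\qquad \int\kappa P_1\,d\xi=4L_m+4 .
$$

The term with $\delta_H$ adds $a\delta_H(L_m+3-c_H)$. The sum is $1+ak_H=f_H/f_0$, as it must be.

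### The leading singularity at two loops

For $1\ll\nu\ll1/v$, formula (9) determines the most singular part of the two-loop NRQCD coefficient. Integrating $(rR)''=mV\,rR$ with the potential (3) gives

$$
\frac{R(r)}{R(0)}=1-2\pi a\nu\Big[1+\frac{\alpha_s}{4\pi}(a_1+2\beta_0L_r-3\beta_0)\Big]+\frac{(2\pi a\nu)^2}3+\dots\tag{27}
$$

The binding energy is omitted here, because it belongs to the NRQCD operators of order $v^2$. By Section IV, the corrections to (9) contribute at two loops only to the terms $O(\nu^0)$.

The $\nu^2$ term is proportional to $\delta''(\xi)$. For $\xi\ne0$, the terms linear in $\nu$ are transformed by

$$
-\nu\,(\nu e^{\gamma_E})^s\ \to\ \frac{\Gamma(2+s)\,e^{\gamma_Es}\cos(\pi s/2)}{\pi|\xi|^{2+s}} .
$$

With $\lambda=\ln|\xi|$, this means $\ell\to1-\lambda$ and $\ell^2\to\lambda^2-2\lambda-\pi^2/12$. Multiplying (27) by $1+ap(\nu)$, one finds for all three channels

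$$
\frac{f_H\phi_H}{f_0}=\frac{2a}{\xi^2}\Big\{1+a\Big[L_m(4\lambda-1)-4\lambda^2+4\lambda+8+\frac{2\pi^2}3\Big]+\frac{\alpha_s}{4\pi}\big[a_1+\beta_0(L_m-2\lambda-1)\big]\Big\}+O\Big(\frac1{|\xi|}\Big),\tag{28}
$$

where $\alpha_s=\alpha_s^{(n_l)}(\mu)$. The coefficient $4\lambda-1$ is the one that the one-loop evolution kernel [1] generates from $1/\xi^2$.

### Properties that do not require weak coupling

The following relations use only (9) and (17). They hold in the peak, at leading power and to all orders in $\alpha_s$.

First, $C$ and $S$ do not depend on spin, so

$$
f_L\,\phi_L(\xi,\mu)=f_T(\mu)\,\phi_T(\xi,\mu)=f_P\,\phi_P(\xi,\mu).\tag{29}
$$

The three LCWFs, which could not be distinguished in [2], have the same shape in the peak. Their heights are inversely proportional to the decay constants.

Second, $C$ and $S$ do not depend on the radial excitation. For two $S$-wave states of the same flavour, at the same $r$,

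$$
\frac{F_{H'}}{F_H}=\sqrt{\frac{M_H}{M_{H'}}}\;\frac{R_{H'}(r)}{R_H(r)} .\tag{30}
$$

In particular, the matrix element (1) of an excited state vanishes at the node of its radial wave function, for any $\mu$ in the range considered.

Third, (17) gives

$$
F_H(\nu,\mu)=\exp\Big(2\int_m^\mu\frac{d\mu'}{\mu'}B\Big)\,(\nu e^{\gamma_E})^{-\eta_1}F_H(\nu,m),\qquad \eta_1=2\int_m^\mu\frac{d\mu'}{\mu'}A\simeq\frac{4C_F}{\beta_0}\ln\frac{\alpha_s(m)}{\alpha_s(\mu)},\tag{31}
$$

with $n_l+1$ flavours in $\beta_0$. The peak is built from $\nu\sim1/v$. So for $0<\eta_1<1$ it keeps a width of order $v$, while its weight is multiplied by a factor proportional to $v^{\eta_1}$. For $v\ll|\xi|\ll1$ the evolution generates a tail $|\xi|^{\eta_1-1}$, modified by the logarithms in $S$.

This makes quantitative the violation of the velocity scaling rules described in [2]. For $\alpha_s(m_c)=0.35$ and $\alpha_s(10\ {\rm GeV})=0.18$, one has $\eta_1\simeq0.43$. A related analysis of the evolution of singular LCWFs is given in [24].

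## VIII. Conclusion

The leading twist LCWFs of $S$-wave quarkonium have been calculated in the region $|\xi|\lesssim v$, where fixed order NRQCD gives only distributions. The results are as follows.

1. At large Ioffe time the matrix element is the product (9) of a hard coefficient, a Wilson loop and the radial wave function. The one-loop Wilson loop is (15), and the NNLL resummation is (19).

2. Formula (21) gives the LCWFs at next-to-leading order for all Ioffe times. For a weakly coupled ground state, the closed form (26) replaces the fitted model of [2] by a function derived from QCD.

3. The leading singularity of the two-loop NRQCD coefficient is (28), including its constant term.

4. The dependence of the peak on spin, radial excitation and scale is given to all orders in $\alpha_s$ by (29)–(31).

These results have limits. The factorization is derived at the level of rigour usual for effective field theories, and it has been verified explicitly at one loop. The low moments $\langle\xi^n\rangle$ are sensitive to $|\xi|\sim1$, and their complete $O(\alpha_s^2)$ corrections are not obtained here. For charmonium, $v^2\approx0.3$ and the scale $1/r$ is only marginally perturbative. Formula (26) and Table I can therefore receive sizeable corrections for $J/\Psi$, and the weak coupling formulas should be more accurate for $\Upsilon$. Relations (9) and (29)–(31) do not need perturbation theory at this scale and can be tested on the lattice.
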